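\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\fup}{\overline{f}}
\newcommand{\flo}{\underline{f}}

\begin{document}

\title[Three solutions of nonlocal parabolic systems]{Three solutions of parabolic systems with nonlocal initial conditions via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K51, secondary 35B09, 47H10}
\keywords{Schauder's theorem, parabolic system, nonlocal initial condition, mild solution, multiplicity, localization}

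\begin{abstract}
We give a short proof of the theorem of Infante and Maciejewski on three nonnegative solutions of a parabolic system with nonlinear, nonlocal initial conditions. The hypotheses, the constants and the localization of the solutions are all preserved. No degree or fixed point index is used: each solution, the intermediate one included, comes from Schauder's theorem once a homotopy parameter is treated as an additional unknown. Applying this to the initial values and the forcing terms, instead of the solution itself, reduces the analytic part of the proof to one compactness argument and one comparison lemma.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the multiplicity of nonnegative solutions $u=(u_1,u_2)$ of the parabolic system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t u_i-\Delta u_i=f_i(t,x,u), & (t,x)\in(0,T)\times\Omega,\\
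u_i(t,x)=0, & (t,x)\in(0,T)\times\partial\Omega,\\
u_i(0,\cdot)=\alpha_i(u),
\end{cases}
\qquad i=1,2.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, regular for the Dirichlet problem, and the initial values depend on the whole evolution through
\begin{equation}\label{eq:alpha}
\alpha_i(u)(x)=G_i\left(\int_{[0,T]} g_i(u(t,x))\,d\mu_i(t)\right),
\end{equation}
where $\mu_i$ is a finite measure with no atom at $0$. Periodic, multi-point and integral conditions are all of this form. For evolution problems with nonlocal initial conditions we refer to \cite{BMT,Bys,CPR}.

The main result of Infante and Maciejewski \cite[Theorem 3.22]{IM} states that two upper bounds and one lower bound on the $f_i$, imposed at three nested levels, yield three localized solutions of \eqref{eq:system}. It belongs to the family of three-solution theorems that goes back to Amann \cite{Am} and to Leggett and Williams \cite{LW}. Its proof, the only one known to us, extends the framework of \cite{IMP} to cones carrying an auxiliary semiorder, computes the Granas fixed point index on several subsets, and finds the intermediate solution in a set of index $-1$. Since the natural solution operator need not be compact, it is replaced by a partly iterated one. The equivalence of the two operators, the invariance of a cone of Harnack type and the compactness of the new operator are then established in turn.

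Here we prove the same theorem, with all its supplements (Theorem~\ref{thm:main}), by means of two observations.

The first is that the index is unnecessary. We embed the fixed point equation in a family depending on $s\in[-1,1]$ and regard $s$ as an unknown. Schauder's theorem then allows us to impose one extra scalar equation. Three explicit choices of this equation force $s=0$ and place the solution in three disjoint regions. The abstract Theorems 2.2, 2.6, 2.8 and 2.9 of \cite{IM} follow as well (Corollary~\ref{cor:cones}).

The second is that the convenient unknowns are the \emph{data} of the linear heat equation, that is, the initial values and the forcing terms, the latter measured in $L^1$ in time. In these variables the obvious operator is already compact, and it preserves a set given by constant upper and lower bounds. No second operator, special cone or semiorder is required.

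Some of the ingredients are borrowed. Applying a fixed point theorem to the parameter and the unknown together is the device by which Solan and Solan \cite{SS} and Amster \cite[Remark 2.1]{Ams} derive Browder's continuation theorem \cite{Br} without degree, and Lemma~\ref{lem:param} is a form of it. Kwong \cite{Kw} deduced Krasnosel'ski\u{\i}'s cone theorem from Schauder's theorem, and treated a Leggett--Williams theorem by retractions. The two homotopies that we join together, the constants, and the non-strict form of the estimates in Lemma~\ref{lem:est} come from \cite{IM}. The compactness proof adapts a classical argument for compact semigroups \cite[Section 6.2]{Pa}. Our contribution is the choice of the scalar equations in Theorem~\ref{thm:abstract} and its combination with the change of unknowns. We use without proof only Schauder's theorem and standard properties of the heat semigroup.

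\section{Abstract existence theorems}\label{sect:abstract}

A map is called \emph{compact} if it is continuous and has relatively compact range. Our topological tool is the following; see for instance \cite{GD}.

\begin{prop}[Schauder]
Every compact map of a nonempty closed convex subset of a Banach space into itself has a fixed point.
\end{prop}

In this Section $C$ is a closed convex subset of a Banach space, containing $0$ and a given point $h$, and $N\colon C\to C$ is compact.

\subsection{A fixed point lemma}
Define the compact map $H\colon C\times[-1,1]\to C$ by
\[
H(z,s)=\begin{cases}(1+s)Nz, & s\le 0,\\ (1-s)Nz+sh, & s\ge 0.\end{cases}
\]
Thus $H(\cdot,-1)=0$, $H(\cdot,0)=N$ and $H(\cdot,1)=h$.

\begin{lem}\label{lem:param}
Let $\gamma\colon C\times[-1,1]\to\R$ be continuous, with $\gamma(0,-1)<0<\gamma(h,1)$. Then there is a pair $(z,s)$ such that $z=H(z,s)$ and $\gamma(z,s)=0$.
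\end{lem}

\begin{proof}
Let $\pi\colon\R\to[-1,1]$ be the nearest point projection. By Schauder's theorem the map
\[
(z,s)\mapsto\bigl(H(z,s),\ \pi(s-\gamma(z,s))\bigr)
\]
has a fixed point $(z,s)\in C\times[-1,1]$. If $s=1$, then $z=h$ and $s=\pi(1-\gamma(h,1))<1$, which is absurd. The case $s=-1$ is excluded in the same way. Hence $|s|<1$, and so $s=s-\gamma(z,s)$.
\end{proof}

\subsection{Multiplicity results}
For continuous functions $a,b\colon C\to\R$ we consider the conditions
\begin{enumerate}
\item[(A)] $a(0)<0$, and $a(z)\ne0$ whenever $z=\lambda Nz$ with $\lambda\in[0,1]$;
\item[(B)] $b(h)>0$, and $b(z)\ne0$ whenever $z=(1-\lambda)Nz+\lambda h$ with $\lambda\in[0,1]$;
\item[(S)] $b(z)<0$ whenever $a(z)\le0$.
\end{enumerate}

\begin{thm}\label{thm:abstract}
\begin{enumerate}[\upshape (i)]
\item Under {\upshape (A)}, $N$ has a fixed point with $a(z)<0$.
\item Under {\upshape (B)}, $N$ has a fixed point with $b(z)>0$.
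\item Under {\upshape (A)}, {\upshape (B)} and {\upshape (S)}, $N$ has a fixed point with $b(z)<0<a(z)$, and the three fixed points are distinct.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:param}, in the three respective cases, to
\[
\gamma=\max\{a(z),s\},\qquad \gamma=\min\{b(z),s\},\qquad \gamma=\max\bigl\{b(z),\min\{a(z),-s\}\bigr\}.
\]
Each satisfies $\gamma(0,-1)<0<\gamma(h,1)$; for the third, note that $b(0)<0$ by (S). We obtain $z=H(z,s)$ with $\gamma(z,s)=0$. Condition (A) gives $a(z)\ne0$ if $s\le0$, and (B) gives $b(z)\ne0$ if $s\ge0$. We show that $s=0$, so that $z=Nz$.

(i) Here $s\le0$ and $a(z)\le0$. By (A), $a(z)<0$, and therefore $s=0$.

(ii) Here $s\ge0$ and $b(z)\ge0$. By (B), $b(z)>0$, and therefore $s=0$.

(iii) If $b(z)=0$, then $a(z)>0$ by (S), and $\min\{a(z),-s\}\le0$ forces $s\ge0$, contrary to (B). Hence $b(z)<0$ and $\min\{a(z),-s\}=0$. In particular $s\le0$ and $a(z)\ge0$. By (A), $a(z)>0$, and therefore $s=0$. Finally, the three regions are disjoint by (S).
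\end{proof}

The next Corollary is not needed in Section~\ref{sect:system}; it recovers the abstract results of \cite{IM}. Their setting is as follows. For $i=1,2$, $K_i$ is a closed convex cone in a Banach space, and $\preceq$ is the semiorder induced by a wedge containing $K_i$. The functional $\fl\cdot$ is continuous, positively homogeneous and $\preceq$-monotone on $K_i$, and $\psi_i\in K_i$ is a unit vector with $y\preceq|y|\psi_i$ for all $y\in K_i$.

\begin{cor}\label{cor:cones}
Let $0<r_i<\fl{\psi_i}R_i$, and let $N=(N_1,N_2)$ be a compact self-map of $C=\{z\in K_1\times K_2:|z_1|\le R_1,\ |z_2|\le R_2\}$. Let $b(z)$ be either $\min_i\fl{z_i}/r_i-1$ or $\max_i\fl{z_i}/r_i-1$, and suppose that
\[
\fl{N_iz}>r_i\quad\text{whenever } b(z)=0\text{ and }\fl{z_i}=r_i.
\]
Then $N$ has a fixed point with $b(z)>0$. Suppose also that $0<\fl{\psi_i}\rho_i<r_i$, and that $Nz\ne\lambda z$ for $\lambda\ge1$ whenever $a(z):=\max_i|z_i|/\rho_i-1$ vanishes. Then $N$ has two further fixed points, one with $a(z)<0$ and one with $b(z)<0<a(z)$.
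\end{cor}

\begin{proof}
Take $h=(R_1\psi_1,R_2\psi_2)$, so that $b(h)>0$ and $N_iz\preceq h_i$ on $C$. If $z=(1-\lambda)Nz+\lambda h$ with $\lambda\in[0,1]$, then $N_iz\preceq z_i$ and so $\fl{N_iz}\le\fl{z_i}$ for both $i$. This rules out $b(z)=0$ and gives (B). Condition (A) restates the last hypothesis, and (S) follows from $\fl{z_i}\le\fl{\psi_i}|z_i|$.
\end{proof}

The minimum gives Theorems 2.6 and 2.8 of \cite{IM}, the maximum gives Theorem 2.2, and the two together give Theorem 2.9.

\section{The system of parabolic equations}\label{sect:system}

Put $I=[0,T]$, $E=\{\eta\in C(\overline\Omega):\eta|_{\partial\Omega}=0\}$ and $\E=C(I,E)$. We write $|\cdot|$ for the supremum norm, and inequalities between pairs are componentwise. As in \cite{IM}, we assume for $i=1,2$ that:
\begin{itemize}
\item $f_i\colon I\times\overline\Omega\times\R_+^2\to\R_+$ is continuous, and $f_i(t,x,0)=0$ for $x\in\partial\Omega$;
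\item $g_i\colon\R_+^2\to\R_+$ and $G_i\colon\R_+\to\R_+$ are continuous, with $p_iy_i\le g_i(y)\le q_iy_i$ and $P_i\theta\le G_i(\theta)\le Q_i\theta$ for some positive constants $p_i,q_i,P_i,Q_i$;
\item $\mu_i$ is a nonzero finite positive Borel measure on $I$ with $\mu_i(\{0\})=0$.
\end{itemize}
Set $F_i(u)(t,x)=f_i(t,x,u(t,x))$, $\ell_i=p_iP_i$ and $L_i=q_iQ_i$. For nonnegative $u\in\E^2$ we have $F_i(u)\in\E$, $\alpha_i(u)\in E$ and
\begin{equation}\label{eq:alpha-bounds}
\ell_i\int_Iu_i(t)\,d\mu_i(t)\le\alpha_i(u)\le L_i\int_Iu_i(t)\,d\mu_i(t).
\end{equation}

We recall the following facts from \cite[Section 6.1]{ABHN}, \cite{AB} and \cite{Da}.

\begin{prop}
The Dirichlet Laplacian generates a $C_0$-semigroup of contractions $S(t)$ on $E$. For $t>0$ the operator $S(t)$ is compact and
\[
(S(t)\eta)(x)=\int_\Omega\Gamma(t,x,y)\eta(y)\,dy,\qquad x\in\Omega,
\]
where the Dirichlet heat kernel $\Gamma$ is continuous and strictly positive on $(0,\infty)\times\Omega\times\Omega$ and is dominated by the heat kernel of $\R^n$.
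\end{prop}

The same formula, with $S(0)\eta=\eta$, defines $S(t)\eta$ for every bounded Borel function $\eta$ on $\Omega$; it agrees with the heat semigroup on $L^2(\Omega)$.

Our space of data is $X=E^2\times L^1(I,E)^2$. For $z=(\xi,\phi)\in X$ define $u=Uz$ by
\begin{equation}\label{eq:duhamel}
u_i(t)=S(t)\xi_i+\int_0^tS(t-\tau)\phi_i(\tau)\,d\tau.
\end{equation}
The operator $U\colon X\to\E^2$ is linear, bounded and positive, and $u(0)=\xi$. Pointwise bounds on $\phi$ are understood to hold for almost every $t$.

\begin{defin}
A \emph{solution} of \eqref{eq:system} is a nonnegative mild solution, that is, a pair $u\in\E^2$ with $u\ge0$ and $u=U(\alpha(u),F(u))$.
\end{defin}

For $z\ge0$ we put
\[
Nz=(\alpha(u),F(u)),\qquad\text{where }u=Uz.
\]
If $z=Nz$, then $Uz$ is a solution. We study $N$ on the closed convex \emph{boxes}
\[
C(A,B)=\{(\xi,\phi)\in X:\ 0\le\xi\le A,\ 0\le\phi\le B\},\qquad A,B\in\R_+^2.
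\]

\begin{prop}\label{prop:compact}
The map $N\colon C(A,B)\to X$ is compact.
\end{prop}

\begin{proof}
Let $z^k\in C(A,B)$. The functions $u^k=Uz^k$ are uniformly bounded. Suppose that
\begin{equation}\label{eq:pointwise}
u^k(t)\to w(t)\ \text{ in }E^2\ \text{ for every }t\in(0,T].
\end{equation}
The functions $f_i,g_i,G_i$ are uniformly continuous on compact sets, and neither $dt$ nor $d\mu_i$ charges $\{0\}$. Hence dominated convergence gives $Nz^k\to(\alpha(w),F(w))$ in $X$. As $U$ is continuous, this shows that $N$ is continuous. It remains to prove that every sequence $(z^k)$ has a subsequence satisfying \eqref{eq:pointwise}.

By \eqref{eq:duhamel} and the semigroup law,
\begin{equation}\label{eq:restart}
|u_i^k(t)-S(t-\tau)u_i^k(\tau)|\le B_i(t-\tau),\qquad 0\le\tau<t\le T.
\end{equation}
Since $S(t-\tau)$ is compact and $t-\tau$ may be arbitrarily small, the set $\{u_i^k(t):k\ge1\}$ is totally bounded for each $t>0$. Pass to a diagonal subsequence that converges at every rational $\tau\in(0,T)$. For $t\in(0,T]$ and rational $\tau\in(0,t)$, \eqref{eq:restart} gives
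\[
\limsup_{k,k'\to\infty}|u_i^k(t)-u_i^{k'}(t)|\le2B_i(t-\tau).
\]
Letting $\tau\uparrow t$ we obtain \eqref{eq:pointwise}.
\end{proof}

Fix a nonempty open set $D\subset\subset\Omega$ and an interval $J=[t_0,t_1]\subset I$ with $t_0<t_1$. Write $\fl\eta=\inf_D\eta$ for a nonnegative function $\eta$ on $\Omega$, and $\fl{u_i}=\fl{u_i(0)}$ for a nonnegative $u_i\in\E$. The constants of \cite{IM} are
\begin{align*}
m&=\inf_{t\in J}\fl{S(t)\chi_D}, & C'&=\left|\int_0^TS(\tau)1\,d\tau\right|,\\
c_1^i&=\fl{\int_IS(t)\chi_D\,d\mu_i(t)}, & C_1^i&=\left|\int_IS(t)1\,d\mu_i(t)\right|,\\
c_2^i&=\fl{\int_I\int_{J\cap[0,t]}S(t-\tau)\chi_D\,d\tau\,d\mu_i(t)}, & C_2^i&=\left|\int_I\int_0^tS(\tau)1\,d\tau\,d\mu_i(t)\right|.
\end{align*}
The integrals are taken pointwise in $x$. By the continuity of $\Gamma$, these infima and suprema coincide with the essential ones. Clearly $m\le1$, $c_1^i\le C_1^i$ and $c_2^i\le C_2^i$.

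\begin{lem}\label{lem:est}
Let $z=(\xi,\phi)\ge0$, $u=Uz$, $\sigma>0$, $\kappa\ge0$ and $i\in\{1,2\}$.
\begin{enumerate}[\upshape (a)]
\item If $\xi_i\le\sigma$ and $\phi_i\le\kappa$, then
\[
|u_i|\le|\xi_i|+C'\kappa\quad\text{and}\quad|\alpha_i(u)|<L_i(C_1^i\sigma+C_2^i\kappa).
\]
\item We have $u_i\ge m\fl{\xi_i}$ on $J\times D$. If $\phi_i\ge\kappa$ on $J\times D$, then
\[
\fl{\alpha_i(u)}\ge\ell_i\bigl(c_1^i\fl{\xi_i}+c_2^i\kappa\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:duhamel}, $u_i(t)\le S(t)\xi_i+\kappa\int_0^tS(\tau)1\,d\tau$, which gives the first inequality. The function $\sigma-\xi_i$ is nonnegative, and positive near $\partial\Omega$. Since $\Gamma>0$, it follows that
\[
u_i(t)<\sigma S(t)1+\kappa\int_0^tS(\tau)1\,d\tau\quad\text{in }\Omega,\text{ for }t>0.
\]
Integrate against $\mu_i$, which is nonzero and carried by $(0,T]$, and apply \eqref{eq:alpha-bounds} at a point of $\Omega$ where $\alpha_i(u)$ attains its maximum.

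(b) If $\phi_i\ge\kappa$ on $J\times D$, then \eqref{eq:duhamel} gives
\[
u_i(t)\ge\fl{\xi_i}S(t)\chi_D+\kappa\int_{J\cap[0,t]}S(t-\tau)\chi_D\,d\tau.
\]
Taking $\kappa=0$ proves the first claim. The second follows by integrating against $\mu_i$ and using \eqref{eq:alpha-bounds}.
\end{proof}

\subsection{Existence and multiplicity results}
For $w,R\in\R_+^2$ with $w\le R$ put
\begin{align*}
\fup_i(R)&=\sup\{f_i(t,x,y):\ t\in I,\ x\in\Omega,\ 0\le y\le R\},\\
\flo_i(w,R)&=\inf\{f_i(t,x,y):\ t\in J,\ x\in D,\ w\le y\le R\}.
\end{align*}
With $e_1=(1,0)$ and $e_2=(0,1)$, we consider the following conditions, each required for both $i=1$ and $i=2$:
\begin{gather}
L_i\bigl(C_1^iR_i+C_2^i\fup_i(R)\bigr)+C'\fup_i(R)\le R_i,\tag{$\mathrm U_R$}\\
\ell_i\bigl(c_1^ir_i+c_2^i\flo_i(mr,R)\bigr)>r_i,\tag{$\mathrm L_{r,R}$}\\
\ell_i\bigl(c_1^ir_i+c_2^i\flo_i(mr_ie_i,R)\bigr)>r_i.\tag{$\mathrm L^0_{r,R}$}
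\end{gather}
These are the hypotheses of \cite{IM} with the denominators cleared. In the notation used there,
\[
f^R=\frac{\fup_1(R)}{R_1},\quad f_{r,R}=\frac{\flo_1(mr,R)}{r_1},\quad f^0_{r,R}=\frac{\flo_1(mr_1e_1,R)}{r_1},\quad f^{00}_{r,R}=\frac{\flo_1(0,R)}{r_1},
\]
and similarly for the second equation.

We start with one solution; this is Theorem 3.18 of \cite{IM}.

\begin{thm}\label{thm:one}
Let $0<r_i<R_i$ for $i=1,2$, and assume $(\mathrm U_R)$ and $(\mathrm L_{r,R})$. Then \eqref{eq:system} has a solution with $\fl{u_i}>r_i$ and $|u_i|\le R_i$ for $i=1,2$.
\end{thm}

\begin{proof}
Set
\[
B_i=\fup_i(R),\qquad A_i=L_i(C_1^iR_i+C_2^iB_i),\qquad C=C(A,B).
\]
Condition $(\mathrm U_R)$ reads $A_i+C'B_i\le R_i$. For $z=(\xi,\phi)\in C$ and $u=Uz$, Lemma~\ref{lem:est}(a) with $\sigma=R_i$ and $\kappa=B_i$ gives $|u_i|\le R_i$ and $\alpha_i(u)\le A_i$. Consequently $F_i(u)\le B_i$. Thus $N$ maps $C$ into itself, and it is compact by Proposition~\ref{prop:compact}.

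Choose $\varphi\in E$ with $0\le\varphi\le1$ and $\varphi=1$ on $D$, and put
\[
h=(A\varphi,B\varphi)\in C,\qquad b(z)=\min_i\frac{\fl{\xi_i}}{r_i}-1.
\]
By Theorem~\ref{thm:abstract}(ii) it suffices to check (B). The left side of $(\mathrm L_{r,R})$ is at most $A_i$, term by term. Hence $A_i>r_i$ and $b(h)>0$.

Suppose that $z=(1-\lambda)Nz+\lambda h$ with $\lambda\in[0,1]$, and that $b(z)=0$. At points of $D$ the element $h$ dominates every element of $C$, in particular $Nz$. Therefore
\[
\xi\ge\alpha(u)\ \text{ on }D,\qquad\phi\ge F(u)\ \text{ on }I\times D.
\]
Pick $i$ with $\fl{\xi_i}=r_i$. Since $\fl{\xi_j}\ge r_j$ for both $j$, Lemma~\ref{lem:est}(b) gives $mr\le u\le R$ on $J\times D$, so that $\phi_i\ge\flo_i(mr,R)$ there. Using Lemma~\ref{lem:est}(b) again, we reach the contradiction
\begin{equation}\label{eq:lower}
r_i=\fl{\xi_i}\ge\fl{\alpha_i(u)}\ge\ell_i\bigl(c_1^ir_i+c_2^i\flo_i(mr,R)\bigr)>r_i.
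\end{equation}
This proves (B).
\end{proof}

We now come to the main result, Theorem 3.22 of \cite{IM}.

\begin{thm}\label{thm:main}
Let $0<\rho_i<r_i<R_i$ for $i=1,2$, and assume $(\mathrm U_\rho)$, $(\mathrm U_R)$ and $(\mathrm L_{r,R})$. Then \eqref{eq:system} has three solutions $u^1,u^2,u^3\le R$ such that
\begin{align*}
&|u^1_1|<\rho_1\ \text{ and }\ |u^1_2|<\rho_2;\\
&\fl{u^2_1}<r_1\ \text{ or }\ \fl{u^2_2}<r_2;\qquad|u^2_1|>\rho_1\ \text{ or }\ |u^2_2|>\rho_2;\\
&\fl{u^3_1}>r_1\ \text{ and }\ \fl{u^3_2}>r_2.
\end{align*}
If $(\mathrm L^0_{r,R})$ holds, then $u^2$ can be chosen with both $\fl{u^2_1}<r_1$ and $\fl{u^2_2}<r_2$.

Furthermore, let $0<\varrho_i<\rho_i$ for $i=1,2$.
\begin{enumerate}[\upshape (i)]
\item If $(\mathrm L_{\varrho,\rho})$ holds, then $u^1$ can be chosen with $\fl{u^1_1}>\varrho_1$ and $\fl{u^1_2}>\varrho_2$.
\item If $0\le\tilde\rho\le\rho$ and $\ell_ic_2^i\flo_i(0,\tilde\rho)\ge\varrho_i$ for some $i$, then $\fl{u^1_i}\ge\varrho_i$, or $|u^1_1|>\tilde\rho_1$, or $|u^1_2|>\tilde\rho_2$.
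\end{enumerate}
\end{thm}

\begin{proof}
Keep $C$, $h$ and $b$ from the previous proof, so that (B) holds, and put
\[
a(z)=\max_i\frac{|u_i|}{\rho_i}-1,\qquad u=Uz.
\]
Then $a(0)=-1$. If $a(z)\le0$, then $\xi_i\le\rho_i<r_i$ for both $i$, which gives (S). If in addition $z=\lambda Nz$ with $\lambda\in[0,1]$, then $\xi_i\le\alpha_i(u)$ and $\phi_i\le F_i(u)\le\fup_i(\rho)$. By Lemma~\ref{lem:est}(a) and $(\mathrm U_\rho)$,
\begin{equation}\label{eq:upper}
|u_i|\le|\alpha_i(u)|+C'\fup_i(\rho)<L_i\bigl(C_1^i\rho_i+C_2^i\fup_i(\rho)\bigr)+C'\fup_i(\rho)\le\rho_i
\end{equation}
for both $i$. Hence $a(z)<0$, which proves (A). Theorem~\ref{thm:abstract} yields fixed points of $N$ in the regions $a<0$, $b<0<a$ and $b>0$. Their images under $U$ are the required $u^1$, $u^2$ and $u^3$.

Under $(\mathrm L^0_{r,R})$, replace the minimum in the definition of $b$ by the maximum. The inequality $b(h)>0$ and condition (S) are unaffected. In the verification of (B), the equality $\fl{\xi_i}=r_i$ alone gives $mr_ie_i\le u\le R$ on $J\times D$, so the contradiction \eqref{eq:lower} persists with $mr_ie_i$ in place of $mr$. Theorem~\ref{thm:abstract}(iii) now gives the sharper $u^2$.

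(i) Theorem~\ref{thm:one}, applied to $(\varrho,\rho)$, gives a solution with $\fl{u_i}>\varrho_i$ and $|u_i|\le\rho_i$ for both $i$. Its data form a fixed point of $N$, so \eqref{eq:upper} makes the upper bounds strict. Take this solution as $u^1$.

(ii) If $u^1\le\tilde\rho$, then $F_i(u^1)\ge\flo_i(0,\tilde\rho)$ on $J\times D$, and Lemma~\ref{lem:est}(b) gives $\fl{u^1_i}=\fl{\alpha_i(u^1)}\ge\ell_ic_2^i\flo_i(0,\tilde\rho)\ge\varrho_i$.
\end{proof}

\begin{rem}
Equality is allowed in $(\mathrm U_\rho)$, here as in \cite{IM}. In that case the non-strict estimate of \cite[Lemma 3.16(a)]{IM} does not by itself exclude a solution with $a=0$, as the multiplicity argument requires. The strict inequality in Lemma~\ref{lem:est}(a) settles this point.
\end{rem}

\begin{rem}
The remaining existence result of \cite{IM}, Theorem 3.20, is also contained in the proofs above. Condition $(\mathrm U_R)$ alone makes $N$ a compact self-map of $C$, so Schauder's theorem gives a solution $u\le R$. The argument for (ii) applies to every solution, and with $(r,\tilde R)$ in place of $(\varrho,\tilde\rho)$ it gives the localization stated there.
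\end{rem}

\end{document}
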